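\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bs}{\mathrm{bs}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\ndeg}{\mathrm{ndeg}}
\newcommand{\rdeg}{\mathrm{rdeg}}
\newcommand{\var}{\mathsf{Var}}
\newcommand{\sat}{\mathsf{Sat}}

\title{Limits of Derandomizing Decision Trees\\ through Block Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a total Boolean function $F$ on $n$ variables whose sensitivity, block
sensitivity and fractional certificate complexity are $O(\sqrt n)$, and for which every set
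of $n/100$ variables is avoided both by a $0$-certificate and by a $1$-certificate. This gap
is optimal up to a constant factor. In particular, the smallest certificate, the
nondeterministic degree, the rational degree and the algebraic immunity of $F$ are all
$\Omega(\bs(F)^2)$.

The classical deterministic simulations of randomized decision trees repeatedly query a set of
variables that meets all certificates of one value. We use $F$ to build a function $G$ on which
every simulation of this kind makes $\Omega(\bs(G)^3/\log \bs(G))$ queries, however it chooses
its sets. Kothari recently showed that one such simulation makes only $O(R(f)^{2.943})$ queries
on any total function $f$. Our result shows that no subcubic exponent holds for these
simulations when $R(f)$ is replaced by block sensitivity or fractional certificate complexity.
We do not determine the largest gap between $D(f)$ and $R(f)$, which remains open.
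\end{abstract}

\section{Introduction}
\label{intro}

A decision tree evaluates a known Boolean function on an unknown input by reading bits one at a
time, and is charged for the bits that it reads. Let $D(f)$ be the worst-case cost of the best
deterministic tree for $f$. Let $R(f)$ and $R_0(f)$ be the corresponding costs for randomized
trees with bounded error and with zero error. All functions in this paper are total. The basic
question about these measures is how much smaller than $D(f)$ the randomized ones can be.

For zero error the exponent is known. The bound $D(f)\le R_0(f)^2$ goes back to
\cite{BI87,HH87,Tar89}. Saks and Wigderson \cite{SW86} conjectured that the smaller gap of the
NAND tree is the largest possible. Their conjecture was refuted by Mukhopadhyay and Sanyal
\cite{MS15} and by Ambainis et al.\ \cite{ABB17}, and the latter paper obtained a nearly
quadratic gap. For bounded error the exponent is not known. Nisan \cite{Nis91} proved that
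$D(f)=O(R(f)^3)$, and Kothari \cite{Kot26} has just improved this to $O(R(f)^{2.943})$.

The upper bounds above rest on a common scheme, which works in rounds. In each round it
queries a set of variables that meets every $0$-certificate, or every $1$-certificate, of the
current subfunction. The number of rounds is $O(\bs(f))$, where $\bs$ denotes block
sensitivity. Nisan and Beals et al.\ \cite{BBC01} take the set to be a certificate of the
opposite value. Midrij\=anis \cite{Mid04} takes it to be a monomial of largest degree. Both
kinds of set have size at most $\bs(f)^2$, the second by Huang's theorem \cite{Hua19}, and so
both give $D(f)=O(\bs(f)^3)$. Kothari keeps the algorithm of Midrij\=anis and proves that
$\deg(f)=O(R(f)^{1.943})$.

The cubic bound uses nothing about the randomized algorithm except that $\bs(f)=O(R(f))$. It is
natural to ask whether a better choice of sets would give a subcubic bound in block sensitivity
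itself. Each of the two standard choices is known to be expensive on some function.
\begin{enumerate}
\item Certificate complexity can be quadratic in block sensitivity \cite{GSS16}, and even in
$R(f)$ \cite{AIK26,BK26}.
\item Degree can be quadratic in block sensitivity, as the AND of $\sqrt n$ ORs shows.
\end{enumerate}
These facts do not answer the question. The scheme needs only \emph{one} small certificate, of
either value, or \emph{one} low-degree polynomial that vanishes on all inputs of one value. It
may also use a set that comes from neither source. We rule out all these options at once.

\subsection{Query Models}
\label{models}

\paragraph{Certificates and sensitivity.}
Let $f:\{0,1\}^n\to\{0,1\}$ and $b\in\{0,1\}$. A \emph{$b$-certificate} is a partial assignment
all of whose completions have value $b$. It \emph{avoids} a set $B$ if it assigns no variable of
$B$. A set of variables is a \emph{sensitive block} at $x$ if flipping them changes $f(x)$. The
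block sensitivity $\bs(f)$ is the largest number of disjoint sensitive blocks at one input. The
sensitivity $s(f)$ is defined in the same way with blocks of size one.

\paragraph{Fractional certificate complexity.}
A \emph{fractional certificate} at $x$ is an assignment of nonnegative weights $\omega_i$ to the
variables such that
\begin{equation}
\sum_{i\,:\,x_i\ne y_i}\omega_i\ \ge\ 1\qquad\text{whenever } f(y)\ne f(x).
\end{equation}
We write $\FC(f)$ for the maximum over $x$ of the least total weight of a fractional certificate
at $x$. Up to a constant factor, this is Aaronson's randomized certificate complexity
\cite{Aar08,Tal13,GSS16}. Every sensitive block must have weight at least $1$. Also, if an
algorithm for $f$ has error at most $1/3$, then three times its query probabilities on $x$ form
a fractional certificate at $x$. Hence
\begin{equation}
\label{chain}
s(f)\ \le\ \bs(f)\ \le\ \FC(f)\ \le\ 3R(f).
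\end{equation}

\paragraph{Hitting sets.}
A set $B$ of variables is a \emph{$b$-hitting set} of $f$ if no $b$-certificate avoids it.
Equivalently, however the variables outside $B$ are fixed, some assignment to $B$ gives $f$ the
value $1-b$. For nonconstant $f$ we define
\begin{equation}
H(f)=\min\{\,|B| : B \text{ is a $0$-hitting set or a $1$-hitting set of } f\,\}.
\end{equation}
There are two standard sources of $b$-hitting sets. The first is the set of variables of a
$(1-b)$-certificate. For the second, let $p$ be a nonzero multilinear polynomial, over any
field, that vanishes on $f^{-1}(b)$. Let $B$ be the set of variables of a monomial of $p$ of
largest degree. This monomial keeps its coefficient when the other variables are fixed. So some
assignment to $B$ makes $p$ nonzero, and $f$ has the value $1-b$ there.

It follows that $H(f)$ is a lower bound on each of the following measures.
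\begin{enumerate}
\item The \emph{algebraic immunity} over a given field, which is the least degree of a
polynomial $p$ as above, for either value of $b$.
\item The \emph{nondeterministic degree} $\ndeg(f)$ \cite{dW03}, which is the least degree of a
real polynomial whose zeros in $\{0,1\}^n$ are exactly $f^{-1}(0)$.
\item The \emph{rational degree} $\rdeg(f)$ \cite{IJK23,KKWY26}, which is the least value of
$\max\{\deg p,\deg q\}$ over real polynomials with $q\ne0$ and $f=p/q$ at every point of
$\{0,1\}^n$.
\end{enumerate}
All three are at most $\deg(f)$, the degree of the real multilinear polynomial for $f$. Huang
\cite{Hua19} proved that $\deg(f)\le s(f)^2$ for every $f$, and therefore
\begin{equation}
\label{huang}
H(f)\ \le\ \deg(f)\ \le\ s(f)^2 .
\end{equation}

\paragraph{Hitting-set algorithms.}
A \emph{hitting-set algorithm} for $f$ is any deterministic instance of
Algorithm~\ref{scheme}. The choices in line~\ref{choose} may depend arbitrarily on $f$ and on
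the earlier answers, and the sets need not be minimal.

\begin{algorithm}
\caption{}
\label{scheme}
\begin{algorithmic}[1]
\State $g\gets f$;
\While{$g$ is not constant}
  \State Choose $b\in\{0,1\}$ and a $b$-hitting set $B$ of $g$;\label{choose}
  \State Query all variables of $B$, and restrict $g$ according to the answers;
\EndWhile
\State Output the value of $g$.
\end{algorithmic}
\end{algorithm}

We recall why there are few rounds. Suppose that $g$ is still nonconstant after $t$ rounds have
used the value $b$. Take an input $x$ that agrees with all answers so far and has $f(x)=b$. Each
of the $t$ disjoint sets queried in those rounds contains a sensitive block of $f$ at $x$, so
$t\le\bs(f)$. Thus there are at most $2\bs(f)+1$ rounds. By \eqref{huang}, choosing a smallest
set in every round costs $O(\bs(f)^3)$ queries in total.

\subsection{Our results}
\label{results}

Our main result is that \eqref{huang} is tight, even when sensitivity is replaced by fractional
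certificate complexity.

\begin{theorem}
\label{th1}
For infinitely many $n$ there is a Boolean function $F$ on $n$ variables with
$\FC(F)=O(\sqrt n)$ and $H(F)>n/100$.
\end{theorem}

The inequalities of Section~\ref{models} give the following consequence.

\begin{corollary}
\label{cor}
The function $F$ has $s(F),\bs(F),\FC(F)=\Theta(\sqrt n)$. Each of its certificates has more
than $n/100$ variables. Moreover $\ndeg(F)$, $\ndeg(1-F)$, $\rdeg(F)$ and the algebraic immunity
of $F$ over every field all exceed $n/100$.
\end{corollary}

So the largest gap between any of these degree measures and any of $s$, $\bs$ and $\FC$ is
quadratic, with no logarithmic loss. Our second result shows that the cost of a round and the
number of rounds can be nearly as large as possible at the same time.

\begin{theorem}
\label{th2}
For all sufficiently large $k$ there is a Boolean function $G$ with
$\bs(G),\FC(G)=\Theta(k)$ such that every hitting-set algorithm for $G$ makes
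$\Omega(k^3/\log k)$ queries on some input.
\end{theorem}

Theorem~\ref{th2} is a limitation of a method. The function $G$ has $D(G)=O(k^2)$, and we
improve neither the upper bound nor the lower bound on the gap between $D$ and $R$. What the
theorem shows is that a subcubic exponent for a hitting-set algorithm, such as Kothari's, must
come from a property of randomized algorithms that fractional certificates do not capture. It
also shows that a subcubic exponent in block sensitivity, if there is one, needs a different
kind of algorithm.

\medskip
The function $F$ is defined as follows. Let $k$ be a large integer, and put
\[
w=4000k,\qquad n=kw .
\]
A \emph{term} $T$ is a conjunction of $w$ literals on distinct variables, and $\var(T)$ is its
set of variables. The function is specified by three things:
\begin{enumerate}
\item a family $\mathcal T$ of terms;
\item a \emph{label} in $\{0,1\}$ for each term of $\mathcal T$;
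\item a tournament on $\mathcal T$, which says for each pair of distinct terms which one
\emph{beats} the other.
\end{enumerate}
Let $\sat(x)$ be the set of terms of $\mathcal T$ that $x$ satisfies. A term of $\sat(x)$ is the
\emph{winner} at $x$ if it beats every other term of $\sat(x)$. There is at most one winner.
We set
\[
F(x)=\begin{cases}\text{the label of the winner at $x$}&\text{if there is a winner,}\\
0&\text{otherwise.}\end{cases}
\]

Say that a term is \emph{near} $x$ if $x$ falsifies at most $0.3w$ of its literals. Say that a
set $B$ of variables is \emph{small} if $|B|\le n/100$.

\begin{definition}
\label{good}
The family $\mathcal T$ is \emph{good} if it has the following properties.
\begin{enumerate}
\item[(P1)] For every input $x$, at most $25k$ terms are near $x$.
\item[(P2)] For every small $B$, at most $25k$ terms $T$ have $|\var(T)\cap B|\ge 0.1w$.
\item[(P3)] Distinct terms $T,U$ have $|\var(T)\cap\var(U)|<0.2w$.
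\item[(P4)] For every small $B$, at least $2e^{80k}$ terms have no variable in $B$.
\end{enumerate}
\end{definition}

We prove the following three lemmas, in which $k$ is sufficiently large.

\begin{lemma}
\label{exists}
There is a good family.
\end{lemma}

\begin{lemma}
\label{fc}
If $\mathcal T$ is good, then $\FC(F)\le 29k+4w$ for all labels and every tournament.
\end{lemma}

\begin{lemma}
\label{hit}
If $\mathcal T$ is good, then the labels and the tournament can be chosen so that, for every
small $B$ and each $b\in\{0,1\}$, some $b$-certificate of $F$ avoids $B$.
\end{lemma}

Since $k$ and $w$ are $\Theta(\sqrt n)$, the three lemmas give Theorem~\ref{th1}. They are
proved in Section~\ref{bounding}. Theorem~\ref{th2} is proved in Section~\ref{algorithms}.

\section{Intuition of the Construction of $F$}
\label{intuition}

Take exponentially many random terms of width about $\sqrt n$. Every input is then near only
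$O(\sqrt n)$ of them. Gilmer, Saks and Srinivasan \cite{GSS16} used random terms with this kind
of property to separate certificate complexity from its fractional version. The property makes
it cheap to certify, fractionally, that no \emph{new} term is satisfied. A small uniform weight
takes care of all the far terms, and one variable takes care of each near term. An ordinary
certificate cannot spread its weight in this way.

A first attempt is to let $F$ be the OR of the terms. This fails because each term is then a
small $1$-certificate. A satisfied term must always be liable to be overruled by another one.
A second attempt is to take the parity of the number of satisfied terms. Now every satisfied
term matters. There can be about $\sqrt n$ of them, each with about $\sqrt n$ variables, so the
sensitivity can be linear.

The tournament gives us what each attempt lacks. Any one term may be overruled by another.
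Yet a weight of $O(1)$, spread over the satisfied terms, protects the outcome against the
\emph{loss} of terms. If there is a winner, it is enough that the winner stays satisfied. If
there is none, the minimax theorem gives a distribution on the satisfied terms under which each
of them is beaten with probability at least $1/4$. This distribution is the optimal strategy
of the tournament game of Fisher and Ryan \cite{FR92}. Ben-David, Hatami and Tal \cite{BHT17}
used a similar argument to bound the randomized certificate complexity of unambiguous DNFs.

It remains to find a certificate that avoids a given small set $B$. If we set the variables
outside $B$ to $0$, only $O(\sqrt n)$ terms can still be satisfied. Exponentially many terms
have no variable in $B$. In a random tournament one of these beats all the surviving terms, as
in an argument of Erd\H{o}s \cite{Erd63}, and we may also prescribe its label. Once we satisfy
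that term, no assignment to $B$ can change the output.

\section{Bounding $\FC(F)$ and $H(F)$}
\label{bounding}

\subsection{Choice of the terms}

\begin{proof}[Proof of Lemma~\ref{exists}]
Choose $M=\lfloor e^{0.04w}\rfloor$ terms independently. For each term, choose a uniformly random
set of $w$ variables and give them independent uniformly random signs. We show that each
property of Definition~\ref{good} fails with probability $o(1)$ as $k\to\infty$.

For (P1), fix $x$. The number of literals of a random term that $x$ falsifies is binomial with
parameters $w$ and $1/2$. By Hoeffding's inequality, the term is near $x$ with probability at
most $e^{-2(0.2)^2w}=e^{-0.08w}$. So the probability that at least $25k$ terms are near $x$ is at
most
\begin{equation}
\label{few}
\bigl(Me^{-0.08w}\bigr)^{25k}\ \le\ e^{-kw}\ =\ e^{-n}.
\end{equation}
A union bound over the $2^n$ inputs gives (P1).

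For (P2), fix a small $B$. A random term has at least $w/10$ variables in $B$ with probability at
most
\[
\binom{w}{w/10}\,100^{-w/10}\ \le\ (e/10)^{w/10}\ \le\ e^{-0.08w}.
\]
So \eqref{few} applies again, and there are at most $2^n$ sets $B$.

For (P3), two random terms share at least $w/5$ variables with probability at most
\[
\binom{w}{w/5}(w/n)^{w/5}\ \le\ \bigl(2k^{-1/5}\bigr)^w .
\]
There are fewer than $e^{0.08w}$ pairs, and $\bigl(2e^{0.08}k^{-1/5}\bigr)^w\to0$. In particular
the $M$ terms are distinct with probability $1-o(1)$.

For (P4), fix a small $B$. For $k\ge20$ we have $n-w\ge0.95n$, so a random term has no variable in
$B$ with probability at least
\[
\Bigl(1-\frac{|B|}{n-w}\Bigr)^w\ \ge\ \Bigl(1-\frac1{95}\Bigr)^w\ \ge\ e^{-0.011w}.
\]
The number of such terms is therefore binomial with mean at least $e^{0.028w}=e^{112k}$. By the
Chernoff bound, it is below half of its mean with probability at most $\exp(-e^{112k}/8)$. This
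is $o(2^{-n})$ because $n=4000k^2$. Since $e^{112k}/2\ge2e^{80k}$, a union bound gives (P4).
\end{proof}

\subsection{Fractional certificate complexity of $F$}

We start with the fact about tournaments that was mentioned in Section~\ref{intuition}.

\begin{claim}
\label{game}
Let $S$ be a nonempty finite tournament in which every element is beaten by some other element.
Then there is a probability distribution $p$ on $S$ such that, for every $T\in S$, the elements
that beat $T$ have total probability at least $1/4$.
\end{claim}

\begin{proof}
Consider the game in which two players each name an element of $S$. A player gains $1$ if his
element beats the other, loses $1$ if it is beaten, and gets $0$ if the two are equal. The game
is symmetric and zero-sum, so its value is $0$. Let $p$ be an optimal strategy. Write $a(T)$ for
the probability under $p$ of the elements that beat $T$, and $c(T)$ for the probability of those
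that $T$ beats. Optimality says that $a(T)\ge c(T)$ for every $T$.

Fix $T$, and let $U$ beat $T$. Then $p(T)\le c(U)\le a(U)$ and $a(U)+c(U)\le1$, so $p(T)\le1/2$.
Hence $2a(T)\ge a(T)+c(T)=1-p(T)\ge1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{fc}]
Fix an input $x$. We define the weights as a sum of three contributions.
\begin{enumerate}
\item Every variable gets weight $4/w$. The total is $4k$.
\item For each term that is near $x$ but is not satisfied by $x$, choose one of its literals that
$x$ falsifies, and give the variable of that literal weight $1$. By (P1) the total is at most
$25k$.
\item If there is a winner at $x$, give each of its variables weight $1$. If $\sat(x)$ is nonempty
and has no winner, take the distribution $p$ of Claim~\ref{game} on $\sat(x)$. Then, for each
$U\in\sat(x)$, give each variable of $U$ weight $4p(U)$. If $\sat(x)$ is empty, add nothing. The
total is at most $4w$.
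\end{enumerate}
Let $y$ be an input such that the variables on which $x$ and $y$ differ have total weight less
than $1$. We must show that $F(y)=F(x)$.

We first show that $\sat(y)\subseteq\sat(x)$. Suppose that $y$ satisfies a term $T$ that $x$ does
not. Then $x$ and $y$ differ on every literal of $T$ that $x$ falsifies. If $T$ is near $x$, the
second contribution puts weight $1$ on one of these variables. Otherwise there are more than
$0.3w$ of them, and the first contribution puts weight more than $1.2$ on them. Both cases
contradict the choice of $y$.

Now suppose that there is a winner $T$ at $x$. By the third contribution, $y$ satisfies $T$. As
$\sat(y)\subseteq\sat(x)$, the term $T$ is also the winner at $y$, and $F(y)=F(x)$.

Finally suppose that there is no winner at $x$, so that $F(x)=0$. Assume that there is a winner
$T$ at $y$. Then $T\in\sat(x)$, and $y$ satisfies no term $U\in\sat(x)$ that beats $T$. Each such
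$U$ thus has a variable on which $x$ and $y$ differ, and adds $4p(U)$ to the weight of that
variable. By Claim~\ref{game} these amounts sum to at least $1$, which again contradicts the
choice of $y$. So there is no winner at $y$, and $F(y)=0$.
\end{proof}

\subsection{Hitting sets of $F$}

Fix a good family $\mathcal T$ and a small set $B$. Call a term a \emph{threat} for $B$ if it is
near the all-zero input or has at least $0.1w$ variables in $B$. Call it a \emph{candidate} for
$B$ if it has no variable in $B$ and is not a threat. By (P1) and (P2) there are at most $50k$
threats. By (P4) there are at least $2e^{80k}-50k\ge e^{80k}$ candidates. Neither notion depends on
the labels or the tournament.

\begin{claim}
\label{plant}
Suppose that a candidate $T$ for $B$ has label $b$ and beats every threat for $B$. Then some
$b$-certificate of $F$ avoids $B$.
\end{claim}

\begin{proof}
Assign the variables of $T$ so as to satisfy $T$, and set all other variables outside $B$ to
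$0$. This partial assignment avoids $B$. Let $x$ be any completion of it, and let $U\ne T$ be a
term that $x$ satisfies. Every positive literal of $U$ has its variable in $B\cup\var(T)$.

Suppose that $U$ is not a threat. Then $U$ has fewer than $0.1w$ variables in $B$, and by (P3) it
has fewer than $0.2w$ variables in $\var(T)$. So it has fewer than $0.3w$ positive literals. But
then it is near the all-zero input, which makes it a threat. Hence every such $U$ is a threat,
and is beaten by $T$. Thus $T$ is the winner at $x$ and $F(x)=b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hit}]
Choose all labels, and the directions of all edges of the tournament, independently and
uniformly at random. Fix a small $B$ and a value $b$. A given candidate has label $b$ and beats
every threat with probability at least $2^{-50k-1}\ge e^{-35k}$. No candidate is a threat, so for
different candidates these events depend on disjoint sets of random choices and are independent.
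The probability that none of them occurs is at most
\[
\bigl(1-e^{-35k}\bigr)^{e^{80k}}\ \le\ \exp\bigl(-e^{45k}\bigr).
\]
There are at most $2^{n+1}$ pairs $(B,b)$, and $2^{n+1}\exp(-e^{45k})<1$ for large $k$. So for some
choice of labels and tournament, Claim~\ref{plant} applies to every pair.
\end{proof}

\section{Query Complexity of Hitting-Set Algorithms}
\label{algorithms}

Fix a function $F$ given by Lemmas~\ref{exists} and~\ref{hit}. It has certificates of both
values, so it is nonconstant. The function $F$ makes one round expensive. To force many rounds,
we place copies of $F$ at the leaves of a deep tree.

Take a complete binary tree of depth $k$. Every internal node has its own \emph{address
variable}, and every leaf has its own set of $n$ variables, which we call its \emph{copy}. On a
given input we walk down from the root, going left or right according to the address variable of
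the current node. The value of $G$ is the value of $F$ on the copy of the leaf that we reach.

An unrestricted algorithm can follow the walk and then read one copy, so $D(G)\le k+n=O(k^2)$. A
hitting-set algorithm cannot simply follow the walk. We will see that it advances only
$O(\log k)$ levels in a round, and that it has to read a large part of a new copy at least once
in every two rounds on average.

\subsection{Analysis}

\begin{claim}
\label{fcG}
$\bs(G)$ and $\FC(G)$ are both $\Theta(k)$.
\end{claim}

\begin{proof}
At a given input, put weight $1$ on the $k$ address variables of the walk, and put a fractional
certificate for $F$ on the copy that it reaches. This shows that $\FC(G)\le k+\FC(F)=O(k)$. In the
other direction, $F$ is a restriction of $G$, so \eqref{huang} gives
$\bs(G)\ge s(F)\ge\sqrt{H(F)}=\Omega(k)$. The claim follows from \eqref{chain}.
\end{proof}

Fix a hitting-set algorithm for $G$. We may assume that it makes at most $k^3$ queries on every
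input, since otherwise there is nothing to prove. Let $\ell=\lfloor3\log_2k\rfloor+1$ and
$t=\lfloor k/\ell\rfloor$. We describe an adversary that answers the first $t$ rounds.

The variables \emph{under} a node $v$ are the address variables and the copies in the subtree
rooted at $v$. The \emph{path variables} of $v$ are the address variables of its proper
ancestors. The adversary keeps a node $v$, initially the root, with two properties:
\begin{enumerate}
\item no variable under $v$ has been queried;
\item every path variable of $v$ that has been queried points towards $v$.
\end{enumerate}
While these hold, both outputs are possible, so the algorithm starts another round. Let $B$ be
the set that it chooses. The node $v$ has $2^\ell>k^3\ge|B|$ descendants $\ell$ levels below it,
and the sets of variables under them are disjoint. So one of them, say $v'$, has no variable of
$B$ under it. The adversary answers the path variables of $v'$ that lie in $B$ so that they point
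towards $v'$, and answers $0$ on the rest of $B$. It then replaces $v$ by $v'$. Both properties
are preserved, because the address variables from $v$ down to the parent of $v'$ had not been
queried before this round. Since $t\ell\le k$, the adversary can do this for $t$ rounds.

Call a leaf \emph{spoiled} if more than $n/100$ variables of its copy have been queried. Call it
\emph{live} if no answered address variable on its path points away from it.

\begin{claim}
\label{charge}
In each of the first $t$ rounds, at least one of the following happens.
\begin{enumerate}
\item A leaf becomes spoiled.
\item A leaf that is spoiled at the end of the round stops being live.
\end{enumerate}
\end{claim}

\begin{proof}
Let $g$ and $v$ be the subfunction and the adversary's node at the start of the round. Let $Q$ be
the set of variables queried earlier, and let $B$ be the $b$-hitting set of $g$ that is chosen in
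this round. We define a partial assignment $\pi$ to variables outside $Q\cup B$.

First, make every path variable of $v$ outside $Q\cup B$ point towards $v$. Next, consider each
leaf that is not spoiled at the end of the round. The set $Q\cup B$ meets its copy in a small
set. By Lemma~\ref{hit}, some $b$-certificate of $F$ on that copy avoids $Q\cup B$. Add this
certificate to $\pi$.

Since $\pi$ avoids $B$, it is not a $b$-certificate of $g$. So there is an input $z$ that agrees
with $\pi$ and with the earlier answers, and has $G(z)=1-b$. Let $\lambda$ be the leaf that $z$
reaches. It is live at the start of the round, because $z$ agrees with the earlier answers. It is
spoiled at the end of the round, because otherwise $\pi$ would force $G(z)=b$.

If $\lambda$ is in the subtree of $v$, then no variable of its copy was queried before this round,
and the first alternative holds. Otherwise the walk of $z$ leaves the path to $v$ at some path
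variable of $v$. The earlier answers and $\pi$ both point towards $v$, so this variable is in $B$.
The adversary answers it so that it points towards $v$, and hence away from $\lambda$. Thus
$\lambda$ stops being live, and the second alternative holds.
\end{proof}

A leaf becomes spoiled at most once and stops being live at most once. By Claim~\ref{charge}, at
least $t/2$ leaves are therefore spoiled after $t$ rounds. Their copies are disjoint, so on any
input that agrees with the adversary's answers the algorithm makes at least
\[
\frac t2\cdot\frac n{100}\ =\ 20\,k^2\,\Bigl\lfloor\frac k\ell\Bigr\rfloor\ =\
\Omega\Bigl(\frac{k^3}{\log k}\Bigr)
\]
queries. Together with Claim~\ref{fcG}, this proves Theorem~\ref{th2}.

\end{document}
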